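\documentclass[12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\def\cpoly{{\rm Cut}^\square(G)}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\PP{{\mathcal P}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Conjecture}[Theorem]{Conjecture}

\journal{arXiv}

\begin{document}

\begin{frontmatter}

\title{Koszul cut polytopes and a conjecture of Sturmfels and Sullivant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An integral convex polytope is called Koszul if its toric ring is a Koszul algebra. First, we prove that the cut polytope of a graph $G$ is Koszul if and only if $G$ has no $K_4$-minor. For a large class of these graphs we also construct quadratic Gr\"obner bases. Second, we disprove the conjecture of Sturmfels and Sullivant that, for every $k$, the graphs whose cut ideals are generated in degree at most $k$ form a minor closed class. The conjecture fails for every $k\geq 6$: deleting edges can raise the degree from $6$ to a number exponential in the number of vertices.
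\end{abstract}

\end{frontmatter}

\section*{Introduction}

Let $K$ be a field and $\PP\subset\RR^m$ an integral convex polytope. The monomials ${\bf x}^{\bf a}t$ with ${\bf a}\in\PP\cap\ZZ^m$, each taken to have degree one, generate the {\em toric ring} $K[\PP]$. Their relations form the {\em toric ideal} $I_\PP$. We call $\PP$ {\em Koszul} if $K$ has a linear free resolution over $K[\PP]$. There are implications
$$
I_\PP \mbox{ has a quadratic Gr\"obner basis}
\ \Rightarrow\ \PP \mbox{ is Koszul}
\ \Rightarrow\ I_\PP \mbox{ is quadratic},
$$
and neither can be reversed, even for $0/1$ polytopes \cite{OHquad}.

Let $G$ be a finite graph without loops. For $S\subset V(G)$, the {\em cut} $\delta_G(S)\in\{0,1\}^{E(G)}$ is the incidence vector of the set of edges with exactly one end in $S$. The convex hull of all cuts is the {\em cut polytope} $\cpoly$. We write $K[G]$ for its toric ring and $I_G$ for its toric ideal, the {\em cut ideal} of $G$. Let $\mu(G)$ be the largest degree of a minimal generator of $I_G$, with $\mu(G)=0$ if $I_G=0$.

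Sturmfels--Sullivant \cite{StSu} proposed that the algebra of cut polytopes is governed by graph minors. Their first conjecture in this direction says that the condition $\mu(G)\leq k$ is minor closed for each $k$. Engstr\"om \cite{Eng} settled the case $k=2$ by proving that $\mu(G)\leq 2$ exactly when $G$ has no $K_4$-minor. Ohsugi proved that normality is minor closed \cite{OhsCut} and classified the normal Gorenstein cut polytopes \cite{OhsGor}.

The Koszul property has been known only in special cases, through quadratic Gr\"obner bases. Such bases exist for trees \cite{NaPe} and for graphs with neither a $K_4$-minor nor a $C_5$-minor \cite{Shi}. The case of cycles was stated in \cite{NaPe}. Sakamoto \cite{Sak} pointed out an error in the proof, treated cycles of length at most $7$, and asked which cut ideals have quadratic Gr\"obner bases. Recently, Ohsugi \cite{OhsCyc} constructed them for all cycles, and hence for ring graphs.

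We prove that $\cpoly$ is Koszul if and only if $G$ has no $K_4$-minor (Theorem \ref{main}). Thus Engstr\"om's condition controls the entire infinite resolution of $K$. In higher degrees the situation is different: the conjecture of Sturmfels--Sullivant is false for every $k\geq6$ (Theorem \ref{counter}).

The paper is organized as follows. Section 1 fixes terminology and recalls known results on cut ideals. Section 2 treats linear resolutions over fiber products of Koszul algebras. In Section 3, we resolve $K[G]$ over such a fiber product and deduce the Koszul theorem. In Section 4, we construct quadratic Gr\"obner bases for a class of graphs containing all the families mentioned above (Theorem \ref{groebner}). Section 5 gives the counterexamples.

\section{Quadratic cut polytopes}

In this section, we collect the facts on cut ideals and series-parallel graphs that we need. Parallel edges are allowed; they only repeat coordinates and do not change $K[G]$.

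A {\em table} is a finite multiset of cuts, called its {\em rows}. The {\em margin} of a table with $k$ rows and sum $x$ is the pair $(x,k)$. The margins form a semigroup $\Sigma(G)$, which we identify with the monomial basis of $K[G]$. Tables are the monomials of the polynomial ring containing $I_G$. Given a term order, we call a table {\em reduced} if no two of its rows can be replaced by a smaller pair with the same margin. The following is standard.

\begin{Proposition}[{\cite[Chapters 4 and 5]{Stu}}]
\label{moves}
Let $G$ be a graph.
\begin{enumerate}
\item[{\rm (a)}] Any two tables with the same margin are joined by a sequence of steps, each of which preserves the margin and replaces at most $\mu(G)$ rows.
\item[{\rm (b)}] If distinct reduced tables have distinct margins, then $I_G$ has a quadratic Gr\"obner basis.
\end{enumerate}
\end{Proposition}

A {\em $j$-sum} of two graphs is obtained by gluing them along a common complete subgraph on $j+1$ vertices. The edges of this subgraph are kept.

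\begin{Proposition}[{\cite[Theorem 2.1 and Table 1]{StSu}}]
\label{csum}
Let $G$ be a $0$, $1$ or $2$-sum of $G_1$ and $G_2$. Then $\mu(G)\leq\max\{2,\mu(G_1),\mu(G_2)\}$. If $I_{G_1}$ and $I_{G_2}$ have quadratic Gr\"obner bases, then so does $I_G$. Moreover, $\mu(K_5)=6$.
\end{Proposition}

\begin{Proposition}[\cite{StSu}]
\label{K4}
If $G$ has a $K_4$-minor, then $\mu(G)\geq4$.
\end{Proposition}

Contracting an edge amounts to passing to a face of $\cpoly$, so it cannot increase $\mu(G)$. Hence the following conjecture is a statement on deleting edges.

\begin{Conjecture}[{\cite[Conjecture 3.1]{StSu}}]
\label{conj}
For every $k$, the class of graphs $G$ with $\mu(G)\leq k$ is minor closed.
\end{Conjecture}

It holds for $k=2,3$ by Proposition \ref{K4} and \cite{Eng}.

A {\em network} is a connected graph $N$ with two distinct marked vertices, its {\em terminals}. The {\em parity} of a cut of $N$ is $1$ if it separates the terminals, and $0$ otherwise. It equals, modulo $2$, the sum of the coordinates of the cut along any path between the terminals. Let $N^+$ be the graph obtained from $N$ by adding a new edge between the terminals. Then $(x,z,k)\in\Sigma(N^+)$ means that $x$ is a sum of $k$ cuts of $N$, exactly $z$ of which have parity $1$.

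The {\em parallel composition} of two networks identifies their terminals in pairs. The {\em series composition} identifies one terminal of each, and has the remaining two as terminals. A network is {\em series-parallel} if it is built from single edges by these operations.

\begin{Proposition}[\cite{Duf}]
\label{duffin}
Every $2$-connected graph without $K_4$-minor is a series-parallel network for a suitable choice of terminals.
\end{Proposition}

\section{Fiber products of Koszul algebras}

In this section, we show that linear resolutions are preserved by fiber products over $\ZZ^2$. The argument adapts the method used for diagonal subalgebras by Conca--Herzog--Trung--Valla \cite{CHTV} and Blum \cite{Blu}.

Let $B$ be a standard graded $K$-algebra and $X$ a finitely generated graded $B$-module. Let $t_i^B(X)$ be the largest degree occurring in $\Tor_i^B(X,K)$, or $-\infty$ if this space is zero. Put $\reg_BX=\sup_i\,(t_i^B(X)-i)$. Thus $B$ is Koszul if and only if $\reg_BK=0$. By the long exact sequence of $\Tor$, an exact complex $\cdots\to C_1\to C_0\to X\to0$ gives
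\begin{equation}
\label{complex}
t_i^B(X)\leq\max_{0\leq j\leq i}t_{i-j}^B(C_j),
\qquad
\reg_BX\leq\sup_j\,(\reg_BC_j-j),
\end{equation}
and a graded submodule $X'\subset X$ satisfies
\begin{equation}
\label{sub}
\reg_BX'\leq\max\{\reg_BX,\ \reg_B(X/X')+1\}.
\end{equation}

\begin{Proposition}[see \cite{CDR}]
\label{change}
Let $B'$ be a graded quotient of $B$ with $\reg_BB'\leq1$. Then $\reg_{B'}X\leq\reg_BX$ for every finitely generated graded $B'$-module $X$. In particular, if $B$ is Koszul, then so is $B'$.
\end{Proposition}

Indeed, by (\ref{sub}), passing to the first syzygy over $B'$ raises $\reg_B$ by at most one.

\begin{Proposition}[{\cite[Section 1]{OHH}}]
\label{retract}
Let $B$ be Koszul and let $B\to B'$ be a graded retraction onto a graded subalgebra. Then $\reg_BB'=0$.
\end{Proposition}

A $\ZZ^2$-graded algebra is {\em standard bigraded} if it is finitely generated in bidegrees $(1,0)$ and $(0,1)$. We order $\ZZ^2$ componentwise, write $u\vee v$ for the componentwise maximum, and put $|u|=u_1+u_2$. Regularity always refers to the total degree $|u|$. A bigraded module is {\em linear of bidegree $u$} if it is finitely generated in bidegree $u$ and has regularity at most $|u|$. In its minimal resolution, the generators of the $i$th term have bidegrees $p\geq u$ with $|p|=|u|+i$. The zero module is linear of every bidegree.

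\begin{Lemma}
\label{truncation}
Let $B$ be standard bigraded and Koszul. If $X$ is linear of bidegree $u$ and $v\geq u$, then $X_{\geq v}=\bigoplus_{p\geq v}X_p$ is linear of bidegree $v$.
\end{Lemma}

\begin{proof}
By induction and symmetry, we may assume $v=u+(1,0)$. The subalgebra $B'=\bigoplus_jB_{(0,j)}$ is a retract of $B$. In the minimal resolution of $X$, take the part whose first degree is $u_1$. This is a linear $B'$-free resolution of $X/X_{\geq v}$. Proposition \ref{retract} and (\ref{complex}) give $\reg_B(X/X_{\geq v})\leq|u|$. Hence $\reg_BX_{\geq v}\leq|v|$ by (\ref{sub}). Clearly $X_{\geq v}$ is generated in bidegree $v$.
\end{proof}

For bigraded vector spaces $X$ and $X'$, put
$$
X\circ X'=\bigoplus_{p\in\ZZ^2}X_p\otimes_K X'_p,
$$
where the summand indexed by $p$ has bidegree $p$. For algebras, this is a toric fiber product in the sense of \cite{Sul}.

\begin{Lemma}
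\label{fiber}
Let $B$ and $B'$ be standard bigraded Koszul algebras. Then $D=B\circ B'$ is standard bigraded and Koszul. If $X$ and $X'$ are linear modules over $B$ and $B'$, of bidegrees $u$ and $u'$, then $X\circ X'$ is a linear $D$-module of bidegree $u\vee u'$.
\end{Lemma}

\begin{proof}
Put $v=u\vee u'$. It is immediate that $D$ is standard bigraded and that $X\circ X'$ is generated in bidegree $v$. We prove $t_i^D(X\circ X')\leq|v|+i$ by induction on $i$, for all $X$ and $X'$ at once.

Since $X\circ X'=X_{\geq v}\circ X'_{\geq v}$, Lemma \ref{truncation} allows us to assume $u=u'=v$. Let $F$ and $F'$ be the minimal resolutions of $X$ and $X'$. The total complex of $F\circ F'$ resolves $X\circ X'$. Its term in position $0$ is $D$-free with generators in bidegree $v$. Its term in position $j\geq1$ is a direct sum of modules $B(-p)\circ B'(-p')$, where $p,p'\geq v$ and $|p|+|p'|=2|v|+j$. These conditions imply $|p\vee p'|\leq|v|+j$. By induction,
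$$
t_{i-j}^D\bigl(B(-p)\circ B'(-p')\bigr)\leq|v|+i
\qquad(1\leq j\leq i),
$$
and (\ref{complex}) gives the desired bound. The case $X=X'=K$ shows that $D$ is Koszul.
\end{proof}

\section{Koszul cut polytopes}

In this section, we characterize Koszul cut polytopes. Like Engstr\"om \cite{Eng}, we argue by induction on series-parallel networks. The induction carries with it the whole resolution of the kernel of $K[N^+]\to K[N]$.

For a network $N$, put $R_N=K[N^+]$. It is standard bigraded if $(x,z,k)$ is given the bidegree $(k-z,z)$. For $(x,k)\in\Sigma(N)$, let
$$
Z_N(x,k)=\{z \ | \ (x,z,k)\in\Sigma(N^+)\}\subset\{0,1,\ldots,k\}.
$$
All elements of this set are congruent modulo $2$. Let $L_N$ be the vector space with basis
$$
\{(x,z,k) \ | \ z-1\in Z_N(x,k) \mbox{ and } z+1\in Z_N(x,k)\}.
$$
Addition of triples makes $L_N$ an $R_N$-module, again bigraded by $(k-z,z)$. We say that $N$ is {\em good} if
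\begin{enumerate}
\item[(G1)] $R_N$ is Koszul;
\item[(G2)] each $Z_N(x,k)$ is an arithmetic progression with difference $2$;
\item[(G3)] $\reg_{R_N}L_N\leq2$.
\end{enumerate}
Under (G2), the map $(x,z,k)\mapsto(x,z+1,k)-(x,z-1,k)$ gives an exact sequence
\begin{equation}
\label{basic}
0\longrightarrow L_N\longrightarrow R_N\longrightarrow K[N]\longrightarrow0
\end{equation}
of $R_N$-modules, graded by total degree. All bidegrees occurring in $L_N$ are $\geq(1,1)$. Thus (G3) says that $L_N$ is linear of bidegree $(1,1)$.

A single edge is good, since $R_N$ is then a polynomial ring and $L_N=0$. From now on, $N_1$ and $N_2$ are good networks, and we write $R_i$ and $L_i$ for $R_{N_i}$ and $L_{N_i}$.

\begin{Lemma}
\label{parallel}
The parallel composition $N$ of $N_1$ and $N_2$ is good.
\end{Lemma}

\begin{proof}
A cut of $N$ is a pair of cuts of $N_1$ and $N_2$ with the same parity. Hence
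$$
Z_N((x_1,x_2),k)=Z_{N_1}(x_1,k)\cap Z_{N_2}(x_2,k).
$$
This gives (G2), and also $R_N=R_1\circ R_2$ and $L_N=L_1\circ L_2$. Now apply Lemma \ref{fiber}.
\end{proof}

In the rest of the induction, $N$ is the series composition of $N_1$ and $N_2$. A cut of $N$ is an arbitrary pair of cuts of $N_1$ and $N_2$, and its parity is the sum of their parities modulo $2$.

We record these two parities in the polynomial ring $Y=K[y_{00},y_{01},y_{10},y_{11}]$. It has two bigradings,
$$
\deg_1y_{ab}=(1-a,a),\qquad \deg_2y_{ab}=(1-b,b).
$$
For bigraded $R_i$-modules $X_i$ and a monomial $\tau\in Y$, define
$$
\langle X_1,\tau,X_2\rangle=\bigoplus_{w}\,(X_1)_{\deg_1w}\otimes Kw\otimes(X_2)_{\deg_2w}.
$$
Here $w$ runs over the monomials divisible by $\tau$, and its summand has degree $\deg w$. This is a graded module over the algebra $A=\langle R_1,1,R_2\rangle$.

\begin{Lemma}
\label{strand}
The algebra $A$ is Koszul. Suppose that $X_i$ is linear of bidegree $u^{(i)}$ for $i=1,2$, and that $u^{(2)}\leq\deg_2\tau$. Then
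$$
\reg_A\langle X_1,\tau,X_2\rangle\leq|u^{(1)}\vee\deg_1\tau|.
$$
The same holds with the indices $1$ and $2$ exchanged.
\end{Lemma}

\begin{proof}
Form $B=Y\circ R_2$ and $X=\tau Y\circ X_2$ with respect to $\deg_2$. By Lemma \ref{fiber}, $B$ is Koszul, and $X$ is a linear $B$-module generated by $\tau\otimes(X_2)_{\deg_2\tau}$. Now regrade $B$ and $X$ by $\deg_1$, which does not change total degrees. Then $B$ is again standard bigraded, and $X$ is linear of bidegree $\deg_1\tau$. Apply Lemma \ref{fiber} to $A=R_1\circ B$ and $\langle X_1,\tau,X_2\rangle=X_1\circ X$.
\end{proof}

We will resolve $R_N$ over $A$ by the chains of a family of simplicial complexes, in the spirit of the cellular resolutions of \cite{BaSt}. For $Z\subset\ZZ^2$, let $\Delta(Z)$ be the simplicial complex whose faces are the subsets of $Z$ contained in a set $\{i,i+1\}\times\{j,j+1\}$.

\begin{Lemma}
\label{contractible}
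Let $Z\subset\ZZ^2$ be a nonempty set defined by integral upper and lower bounds on $i$, $j$, $i+j$ and $i-j$. Then $\Delta(Z)$ is contractible.
\end{Lemma}

\begin{proof}
For $i$ within its bounds, column $i$ of $Z$ is given by $f(i)\leq j\leq g(i)$. Here $f$ is convex, $g$ is concave, and both are integer valued and change by at most $1$ when $i$ changes by $1$. In particular, the nonempty columns are consecutive. If there is only one, then $\Delta(Z)$ is a path.

Otherwise, remove the points of the last column one at a time, from the top. Let $(i,j)$ be the point being removed. Its remaining neighbors are among
$$
(i,j-1),\quad(i-1,j-1),\quad(i-1,j),\quad(i-1,j+1).
$$
Since $f(i-1)\leq j+1$ and $g(i-1)\geq j-1$, at least one of the last three belongs to $Z$. If $(i-1,j)\in Z$, then the link of $(i,j)$ is a cone with this apex. If not, exactly one of $(i-1,j\pm1)$ belongs to $Z$. If it is $(i-1,j-1)$, then the link is a point or an edge. If it is $(i-1,j+1)$, then $f(i)\geq f(i-1)-1=j$, so the link is a point.

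In each case the link is contractible, and the removal preserves the homotopy type. We conclude by induction on the number of columns.
\end{proof}

\begin{Lemma}
\label{first}
The ring $R_N$ is a quotient of $A$, and $\reg_AR_N\leq1$.
\end{Lemma}

\begin{proof}
A basis element of $A$ consists of $(x_i,z_i,k)\in\Sigma(N_i^+)$ for $i=1,2$, and a monomial $w=\prod y_{ab}^{w_{ab}}$ with $\deg_iw=(k-z_i,z_i)$. Putting $z=w_{01}+w_{10}$, we have
\begin{equation}
\label{exponents}
\begin{aligned}
2w_{11}&=z_1+z_2-z, &\qquad 2w_{10}&=z_1-z_2+z,\\
2w_{00}&=2k-z_1-z_2-z, &\qquad 2w_{01}&=z_2-z_1+z.
\end{aligned}
\end{equation}
Sending this element to $((x_1,x_2),z,k)$ defines a surjection $A\to R_N$.

Fix $\alpha=((x_1,x_2),z,k)\in\Sigma(N^+)$. The basis elements over $\alpha$ correspond to the set $Z_\alpha$ of those
$$
(z_1,z_2)\in Z_{N_1}(x_1,k)\times Z_{N_2}(x_2,k)
$$
for which the right-hand sides of (\ref{exponents}) are nonnegative. These right-hand sides are automatically even, since $Z_\alpha\neq\emptyset$ and each $z_i$ is fixed modulo $2$. By (G2) for $N_1$ and $N_2$, a translation and division by $2$ turn $Z_\alpha$ into a set as in Lemma \ref{contractible}. Let $\Delta_\alpha$ be the resulting contractible complex on $Z_\alpha$, and put
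$$
C_d=\bigoplus_{\alpha\in\Sigma(N^+)}C_d(\Delta_\alpha;K).
$$
We orient each simplex by the lexicographic order of its vertices. Multiplication by a basis element of $A$ over $\beta$ translates $Z_\alpha$ into $Z_{\alpha+\beta}$. Hence
$$
0\to C_3\to C_2\to C_1\to C_0=A\to R_N\to0
$$
is an exact complex of graded $A$-modules. By (\ref{complex}), it suffices to show $\reg_AC_d\leq d+1$ for $d\geq1$. The module $C_d$ has one direct summand for each shape of a $d$-simplex up to translation.

\medskip
\noindent{\bf Case 1.} The shape is a horizontal or vertical edge.

By symmetry, consider $\{(z_1-2,z_2),(z_1,z_2)\}$, and let $w$ be the monomial at the second end. The first end belongs to $Z_\alpha$ if and only if $(x_1,z_1-1,k)$ is a basis element of $L_1$ and $y_{10}y_{11}$ divides $w$. Thus the summand is $\langle L_1',y_{10}y_{11},R_2\rangle$, where $L_1'$ is $L_1$ with $(-1,1)$ added to all bidegrees. Since $L_1'$ is linear of bidegree $(0,2)=\deg_1(y_{10}y_{11})$, Lemma \ref{strand} bounds the regularity by $2$.

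\medskip
\noindent{\bf Case 2.} The shape contains two opposite corners of a square.

Let $(z_1,z_2)$ be the center of the square. Then $(x_i,z_i,k)$ is a basis element of $L_i$ for $i=1,2$. The numbers $w_{ab}$ given by (\ref{exponents}) at the center are integers. They are nonnegative, being the averages of their values at two opposite corners. Conversely, given such basis elements and such a monomial $w$, the corners
$$
(z_1+1,z_2+1),\quad(z_1-1,z_2-1),\quad(z_1+1,z_2-1),\quad(z_1-1,z_2+1)
$$
belong to $Z_\alpha$ exactly when $w$ is divisible by $y_{00}$, $y_{11}$, $y_{01}$, $y_{10}$, respectively. Hence the summand is $\langle L_1,\tau,L_2\rangle$, where $\tau$ has degree $d+1$ and is divisible by $y_{00}y_{11}$ or $y_{01}y_{10}$. Both bidegrees of $\tau$ are $\geq(1,1)$, so Lemma \ref{strand} bounds the regularity by $d+1$.
\end{proof}

\begin{Lemma}
\label{second}
We have $\reg_AK[N]\leq1$.
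\end{Lemma}

\begin{proof}
Let $\#$ denote the Segre product with respect to total degree. Then $K[N]=K[N_1]\,\#\,K[N_2]$. The sequences (\ref{basic}) for $N_1$ and $N_2$ give an exact complex
\begin{equation}
\label{segre}
0\to L_1\#L_2\to(L_1\#R_2)\oplus(R_1\#L_2)\to R_1\#R_2\to K[N]\to0.
\end{equation}
Its terms are $A$-modules through the map $A\to R_1\#R_2$ which forgets $w$.

Put $\rho=y_{00}y_{11}$ and $\rho'=y_{01}y_{10}$. Given $u,v\in\NN^2$ with $|u|=|v|$, the monomials $w$ with $\deg_1w=u$ and $\deg_2w=v$ form a nonempty chain under $w\mapsto w\rho/\rho'$. Therefore, for $X_i\in\{R_i,L_i\}$, the map $w\mapsto w-w\rho/\rho'$ gives an exact sequence of $A$-modules
$$
0\to\langle X_1,\rho',X_2\rangle\to\langle X_1,1,X_2\rangle\to X_1\#X_2\to0.
$$
By Lemma \ref{strand}, the first term has regularity at most $2$. The middle term is $A$ if both $X_i$ equal $R_i$. By the same lemma, it has regularity at most $2$ if exactly one $X_i$ equals $R_i$.

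For the remaining case, note that a monomial with both bidegrees $\geq(1,1)$ is divisible by $\rho$ or $\rho'$. Thus
$$
0\to\langle L_1,\rho\rho',L_2\rangle\to\langle L_1,\rho,L_2\rangle\oplus\langle L_1,\rho',L_2\rangle\to\langle L_1,1,L_2\rangle\to0
$$
is exact. Its first two terms have regularity at most $4$ and $2$, so the last has regularity at most $3$.

It follows that the terms of (\ref{segre}) in positions $0$, $1$, $2$ have regularity at most $1$, $2$, $3$, respectively. Now apply (\ref{complex}).
\end{proof}

\begin{Lemma}
\label{series}
The series composition $N$ of $N_1$ and $N_2$ is good.
\end{Lemma}

\begin{proof}
Condition (G1) follows from Lemmas \ref{strand} and \ref{first} and Proposition \ref{change}.

For (G2), let $(z_1,z_2)$ run over the grid $Z_{N_1}(x_1,k)\times Z_{N_2}(x_2,k)$. By (\ref{exponents}), each point contributes the nonempty progression of values $z$ from $|z_1-z_2|$ to $\min\{z_1+z_2,\,2k-z_1-z_2\}$, with difference $2$. The first terms at neighboring points of the grid differ by at most $2$. Hence the union of these progressions is again a progression.

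Finally, (\ref{sub}), (\ref{basic}) and Lemmas \ref{first} and \ref{second} give $\reg_AL_N\leq2$. Proposition \ref{change}, applied to $A\to R_N$, yields (G3).
\end{proof}

We can now prove the first main theorem.

\begin{Theorem}
\label{main}
For a graph $G$ and any field $K$, the following conditions are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $\cpoly$ is Koszul;
\item[{\rm (ii)}] $\mu(G)\leq2$;
\item[{\rm (iii)}] $G$ has no $K_4$-minor.
\end{enumerate}
\end{Theorem}

\begin{proof}
Koszul algebras are quadratic, and (ii) implies (iii) by Proposition \ref{K4}.

Assume (iii). We may suppose that $G$ has an edge. By Proposition \ref{duffin}, each block of $G$ containing an edge is a series-parallel network. Let $N$ be the series composition of these blocks. The cut polytope of a graph is the product of those of its blocks, so $K[G]\cong K[N]$. By Lemmas \ref{parallel} and \ref{series}, $N$ is good. Then $R_N$ is Koszul, and (\ref{basic}) gives $\reg_{R_N}K[N]\leq1$. Hence $K[N]$ is Koszul by Proposition \ref{change}.
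\end{proof}

The equivalence of (ii) and (iii) is Engstr\"om's theorem, which was not used in the proof.

\section{Quadratic Gr\"obner bases}

In this section, we strengthen Theorem \ref{main} for a subclass of graphs. A network is {\em elementary} if it is built from single edges by arbitrary parallel compositions, and by series compositions in which one factor is a single edge.

\begin{Example}
Paths are elementary, and so are all subdivisions of elementary networks. Hence the graphs $N^+$ with $N$ elementary include all cycles and all subdivisions of ladders and fans. They also include every union of internally disjoint paths between two vertices, such as $K_{2,n}$ and $K_{1,1,n}$.
\end{Example}

For the induction we attach labels to the rows of a table. Let $\Lambda$ be a finite totally ordered set with a {\em parity} map $p:\Lambda\to\ZZ/2\ZZ$. Let $\Lambda[N]$ be the set of pairs $(\lambda,v)$, where $v$ is a cut of $N$ of parity $p(\lambda)$. A table is now a finite multiset in $\Lambda[N]$. Its margin consists of the multiset of its labels and the sum of its cuts. Reduced tables are defined as before.

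We call a table with $k$ rows {\em $q$-minimal} if no expression of its sum by $k$ cuts of $N$ uses fewer cuts of parity $q$. Two cuts of parity $q$ are {\em convertible} if their sum is also a sum of two cuts of parity $q+1$.

\begin{Lemma}
\label{labels}
Let $N$ be elementary. For every $\Lambda$, there are a term order on tables and a total order on $\Lambda[N]$, refining the order of the labels, such that:
\begin{enumerate}
\item[{\rm (a)}] distinct reduced tables have distinct margins;
\item[{\rm (b)}] if the first and last rows of a reduced table with at least two rows both have parity $q$, then their cuts are convertible or the table is $q$-minimal.
\end{enumerate}
\end{Lemma}

\begin{proof}
Both assertions are clear for a single edge. We argue by induction.

\medskip
\noindent{\bf Case 1.} $N$ is the parallel composition of $N_1$ and $N_2$.

We have $\Lambda[N]=(\Lambda[N_1])[N_2]$. Apply the induction hypothesis to $N_1$ with labels $\Lambda$, and then to $N_2$ with labels $\Lambda[N_1]$. This orders the rows. Compare tables first by their images in $\Lambda[N_1]$, and then by the term order for $N_2$.

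A reduced table is reduced for $N_2$. Its image is reduced for $N_1$, because a replacement in the image lifts by leaving the cuts of $N_2$ attached to their labels in $\Lambda$. This gives (a). The first and last rows map to the first and last rows of the image. If the table is not $q$-minimal, then it is $q$-minimal for neither factor, so these two rows are convertible in both. This gives (b).

\medskip
\noindent{\bf Case 2.} $N$ is the series composition of an edge and a network $N'$.

Write a cut of $N$ as $(\varepsilon,v')$ with $\varepsilon\in\{0,1\}$. Let $\Lambda'=\Lambda\times\{0,1\}$, with parity $p(\lambda)+\varepsilon$. Order $\Lambda'$ first by $\varepsilon$, with $0$ before $1$, and then by $\lambda$. Then $\Lambda[N]=\Lambda'[N']$, and the induction hypothesis supplies orders for $N'$ with labels $\Lambda'$.

An {\em inversion} is a pair of rows with labels $(\lambda,0)$ and $(\lambda',1)$, where $\lambda<\lambda'$. It is a {\em $q$-inversion} if $p(\lambda)=q$. As in Ryser's algorithm \cite{Rys}, we prefer to give the ones to the earliest labels. Number $\Lambda$ increasingly and give a row the weight $\varepsilon\lambda$. Compare tables first by total weight, and then by the term order for $N'$.

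Let $T$ be reduced. Then $T$ is also reduced for $N'$. In any inversion of $T$ we have $p(\lambda)\neq p(\lambda')$, since otherwise exchanging the two cuts of $N$ would lower the weight. We claim:
\begin{equation}
\label{claim}
\mbox{if $T$ has a $q$-inversion, then $T$ is $q$-minimal for $N'$.}
\end{equation}
Indeed, let $(\lambda,0)$, $(\lambda',1)$ be a $q$-inversion. In the order for $N'$, the first and last rows have labels $(\lambda_0,0)$ and $(\lambda_1,1)$ with $\lambda_0\leq\lambda<\lambda'\leq\lambda_1$. The preceding observation gives $p(\lambda_0)=q$ and $p(\lambda_1)=q+1$. Hence both their cuts of $N'$ have parity $q$. If these were convertible, we could replace the two rows by rows with labels $(\lambda_0,1)$ and $(\lambda_1,0)$, lowering the weight. So (\ref{claim}) follows from (b) for $N'$.

Let $n_q(T)$ count the rows with $p(\lambda)=q$ and $\varepsilon=1$. For a fixed margin, the number of cuts of $N'$ of parity $q$ is a constant minus $2n_q(T)$. Thus, by (\ref{claim}), a reduced table with a $q$-inversion has the largest possible $n_q$ for its margin.

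To prove (a), let $T$ and $T^*$ be reduced with the same margin. Suppose $n_0(T^*)<n_0(T)$, so that $n_1(T)<n_1(T^*)$. Then $T^*$ has no $0$-inversion and $T$ has no $1$-inversion. Some label $\lambda$ of parity $0$ occurs with $\varepsilon=1$ in $T$ and with $\varepsilon=0$ in $T^*$. Some label $\lambda'$ of parity $1$ occurs with $\varepsilon=0$ in $T$ and with $\varepsilon=1$ in $T^*$. Each of $\lambda<\lambda'$ and $\lambda'<\lambda$ now gives a contradiction. By symmetry, $n_q(T)=n_q(T^*)$ for $q=0,1$. As there are no inversions within a parity class, $T$ and $T^*$ have the same multiset of labels in $\Lambda'$. Hence $T=T^*$ by (a) for $N'$.

To prove (b), order $\Lambda[N]$ first by $\lambda$, then with $\varepsilon=1$ before $\varepsilon=0$, and then by the order for $N'$. Suppose that the first and last rows of $T$ in this order have parity $q$. If their values of $\varepsilon$ differ, exchanging these values shows that they are convertible.

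Assume that both have the value $\varepsilon_0$. Since $\varepsilon$ is nonincreasing along the rows of parity $q$, all of these rows have the value $\varepsilon_0$. Let $m$ be the number of rows with $\varepsilon\neq\varepsilon_0$. If $m=0$, the two orders on the rows of $T$ agree, and (b) for $N'$ applies. If $m>0$, a row with $\varepsilon\neq\varepsilon_0$ has parity $q+1$, so it forms a $(q+\varepsilon_0)$-inversion with the first or the last row. By (\ref{claim}), the number $c$ of cuts of $N'$ of parity $q+\varepsilon_0$ in $T$ is as small as possible. Therefore every expression of the sum of $T$ by the same number of cuts uses at least $c-m$ cuts of $N$ of parity $q$. The table $T$ uses exactly $c-m$, so it is $q$-minimal.
\end{proof}

\begin{Theorem}
\label{groebner}
Let $G$ be obtained by $0$ and $1$-sums from graphs $N^+$ with $N$ elementary. Then $I_G$ has a quadratic Gr\"obner basis.
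\end{Theorem}

\begin{proof}
Take $\Lambda=\{0,1\}$ with $p(\lambda)=\lambda$. Then $\Lambda[N]$ is the set of cuts of $N^+$, and the two notions of margin agree. Apply Lemma \ref{labels} (a) and Propositions \ref{moves} (b) and \ref{csum}.
\end{proof}

\begin{Remark}
We have not decided whether $I_G$ has a quadratic Gr\"obner basis for every graph without $K_4$-minor. By Theorem \ref{main}, any exception would be a Koszul toric ring without such a basis.
\end{Remark}

\section{Degree bounds are not minor closed}

In this section, we disprove Conjecture \ref{conj}. In Section 3, the coordinates of the deleted edges could be changed in steps of bounded size. We now force their changes to satisfy the Fibonacci recurrence.

For $n\geq2$, let $G_n$ be the graph on the $2n+1$ vertices
$$
r,\quad u_0,u_1,\ldots,u_n,\quad w_2,\ldots,w_n
$$
which is the union of the complete graphs on the sets
$$
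\{r,\ u_{i-2},\ u_{i-1},\ u_i,\ w_i\}\qquad(2\leq i\leq n).
$$
Let $H_n$ be obtained from $G_n$ by deleting the edges $\{r,u_i\}$ for $0\leq i\leq n$. Both graphs have tree-width at most $4$. Put $\varphi=(1+\sqrt5)/2$.

\begin{Theorem}
\label{counter}
For all $n\geq2$, we have
$$
\mu(G_n)\leq6
\qquad\mbox{and}\qquad
\mu(H_n)\geq\varphi^{\,n/2-2}.
$$
Consequently, for every $k\geq6$, the class of graphs $G$ with $\mu(G)\leq k$ is not closed under deleting an edge.
\end{Theorem}

\begin{proof}
The graph $G_n$ is an iterated $2$-sum of copies of $K_5$. Hence $\mu(G_n)\leq6$ by Proposition \ref{csum}.

Identify the cuts of $H_n$ with the maps $\sigma:V(H_n)\to\{\pm1\}$ such that $\sigma(r)=1$. The margin of a table $T$ then amounts to its number of rows together with the sums $\sum_{\sigma\in T}\sigma(a)\sigma(b)$ for the edges $\{a,b\}$ of $H_n$. Put
$$
\ell_i(\sigma)=\sigma(u_i)-\sigma(u_{i-1})-\sigma(u_{i-2})-\sigma(w_i),
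\qquad
s_i(T)=\sum_{\sigma\in T}\sigma(u_i).
$$
Call $T$ {\em admissible} if $\ell_2,\ldots,\ell_n$ vanish on all its rows. The four vertices occurring in $\ell_i$ are pairwise adjacent in $H_n$, so the margin determines $\sum_{\sigma\in T}\ell_i(\sigma)^2$. Thus admissibility depends only on the margin.

First, we construct two admissible tables with the same margin and different vectors $s=(s_0,\ldots,s_n)$. For $0\leq j\leq n$, put
$$
\sigma_j(u_i)=(-1)^{\min\{i,j\}},
$$
and define $\sigma_j(w_i)$ by $\ell_i(\sigma_j)=0$. This value is $\sigma_j(u_i)$ if $i\leq j+1$, and $-\sigma_j(u_i)$ otherwise. Hence $\sigma_j$ is a cut. Let $\overline{\sigma}_j$ be obtained by changing all its signs except that of $r$.

The matrix $(\sigma_j(u_i))$ is invertible, since subtracting consecutive rows makes it triangular with nonzero diagonal. So there are integers $c_j$ such that $f_i=\sum_jc_j\sigma_j(u_i)$ is a nonzero sequence with $f_i=f_{i-1}+f_{i-2}$. Let $T$ contain $c_j$ copies of $\sigma_j$ if $c_j\geq0$, and $-c_j$ copies of $\overline{\sigma}_j$ otherwise. Let $\overline T$ be obtained from $T$ by exchanging each $\sigma_j$ with $\overline{\sigma}_j$. Both tables are admissible, and they have the same sums on the edges not containing $r$. On the edge $\{r,w_i\}$ their sums are $\pm(f_i-f_{i-1}-f_{i-2})=0$. Hence they have the same margin, whereas $s(T)=f\neq-f=s(\overline T)$.

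Next, put $m=\mu(H_n)$ and join $T$ to $\overline T$ as in Proposition \ref{moves} (a). Some step, say from $T'$ to $T''$, changes $s$. Then
$$
d_i=\frac{s_i(T')-s_i(T'')}{2}\qquad(0\leq i\leq n)
$$
are integers, not all zero, with $|d_i|\leq m$. The tables $T'$ and $T''$ are admissible and have the same sum on each edge $\{r,w_i\}$. Therefore $d_i=d_{i-1}+d_{i-2}$ for $2\leq i\leq n$. It follows that $(d_0,d_1)\neq(0,0)$ and
$$
d_n+\varphi^{-1}d_{n-1}=\varphi^{\,n-1}(d_1+\varphi^{-1}d_0).
$$
Since $\varphi$ is irrational,
$$
(d_1+\varphi^{-1}d_0)(d_1-\varphi d_0)=d_1^2-d_0d_1-d_0^2
$$
is a nonzero integer. Hence
$$
\varphi^{\,n-1}\leq|d_n+\varphi^{-1}d_{n-1}|\cdot|d_1-\varphi d_0|\leq(\varphi m)(\varphi^2m),
$$
which gives $m\geq\varphi^{\,n/2-2}$.

Finally, given $k\geq6$, choose $n$ with $\varphi^{\,n/2-2}>k$. Pass from $G_n$ to $H_n$ by deleting one edge at a time. One of these deletions takes a graph with $\mu\leq k$ to a graph with $\mu>k$.
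\end{proof}

For instance, $\mu(G_{12})\leq6<\mu(H_{12})$, and both graphs have $25$ vertices. The argument does not address the cases $k=4,5$.

\begin{Remark}
The Markov width of the binary graph model of a graph $H$, introduced by Develin--Sullivant \cite{DeSu}, equals $\mu(\widehat H)$, where $\widehat H$ is obtained by adding a vertex $o$ adjacent to all vertices of $H$ (see \cite{KNP,StSu}). The lower bound above also holds for $\widehat H_n$. Indeed, replace every row of $T$ and $\overline T$ by its two extensions with $\sigma(o)=\pm1$. The sums on the new edges vanish, and the rest of the proof is unchanged. Thus the Markov width, which is at most $4$ in tree-width two \cite{KNP}, can be exponential in the number of vertices in tree-width four.
\end{Remark}

\end{document}
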